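# Minimal Sharing in Efficient Fair Division: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed number $n$ of agents with additive utilities divide $m$ objects, which may be goods or bads. How hard is it to find a fair and fractionally Pareto-optimal allocation with the fewest sharings? Sandomirskiy and Segal-Halevi showed that the answer is governed by the degree of degeneracy of the valuations: the problem is tractable when this degree is logarithmic in $m$, and NP-hard when it is a power of $m$.

We give a short, self-contained proof of their theorem. The welfare weights that certify the efficiency of an allocation form a polyhedron, and all these polyhedra together have only $O(m^{n-1})$ vertices. Searching through the vertices removes the induction on agents, the case analysis on signs, and the efficiency test. It also lowers the exponent of $m$ in the running time from $\binom n2+2$ to $n$.

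## 1. Introduction.

Relatives are splitting an estate, and every item left in joint ownership will be a nuisance. How little joint ownership suffices for a division that is both fair and efficient? Can such a division be found quickly?

**Sharing minimization.** Sandomirskiy and Segal-Halevi (2022) turned these questions into an optimization problem. One minimizes the number of sharings over the allocations that are fractionally Pareto-optimal (fPO) and either proportional or envy-free. Their main theorem (Theorem 3.6 in the arXiv version) ties the complexity of this problem to the *degree of degeneracy* $D$. Here $D+1$ is the largest number of objects on which the values of two agents stand in the same positive ratio.

**The results.** We reprove both halves of that theorem, for every fixed $n\ge2$ (Theorem 3.1).

- An optimal allocation can be found in $O\big(3^{\binom n2D}m^{n}\big)$ operations. The original bound is $O\big(3^{\binom n2D}m^{\binom n2+2}\big)$.
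- Deciding whether sharing can be avoided altogether is NP-hard once $D$ is allowed to grow like a power of $m$.

**The method.** The original proof searches through consumption graphs, which record who consumes what. It characterizes fPO by cycles in a weighted directed graph and derives an fPO test from this. It then classifies the two-agent graphs according to the signs of the values, adds agents one at a time, and filters the candidates with the test. Finally, it bounds the number of sharings using cyclic trades and competitive equilibria.

We use none of these steps. The search rests on one principle, applied twice:

> *A nonempty polyhedron in the nonnegative orthant has a vertex.*

Applied to welfare weights, the principle yields a short list of weight vectors that certify all fPO allocations. Every candidate comes with its certificate, so no test is needed. Applied to allocations, it yields the bound on sharings. Goods, bads and zero values are treated alike.

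The ingredients have precedents. Vertices in weight space were used by Igarashi and Meunier (2025) for a different allocation problem, and the use of a vertex to bound sharings goes back to Wilson (1998). Section 4 gives the details.

**Structure of the paper.** **Section 2** sets up the model and proves two short lemmas. **Section 3** proves the theorem. **Section 4** discusses earlier work and **Section 5** records extensions. For completeness, **Appendix A** proves the known fact that fair fPO allocations exist.

## 2. Preliminaries.

### 2.1. Agents, Objects and Allocations.

The agents are $[n]=\{1,\dots,n\}$ and the objects are $[m]$. The number $n\ge2$ is fixed, and constants in $O(\cdot)$ may depend on it. Agent $i$ has a value $v_{i,o}$, of any sign, for object $o$. An object is a *pure good* if all its values are positive.

An *allocation* is a nonnegative matrix $\mathbf z=(z_{i,o})$ with $\sum_i z_{i,o}=1$ for each $o$. Its row $\mathbf z_j$ is the bundle of agent $j$, and agent $i$ values this bundle at $u_i(\mathbf z_j)=\sum_o v_{i,o}z_{j,o}$.

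A *graph* is a set $G\subseteq[n]\times[m]$ such that $G_o=\{i:(i,o)\in G\}$ is nonempty for every $o$. The *consumption graph* of $\mathbf z$ is $CG_{\mathbf z}=\{(i,o):z_{i,o}>0\}$.

### 2.2. Fairness and Efficiency.

An allocation is *envy-free* if $u_i(\mathbf z_i)\ge u_i(\mathbf z_j)$ for all $i\ne j$. It is *proportional* if $u_i(\mathbf z_i)\ge\frac1n\sum_ov_{i,o}$ for all $i$. Averaging over $j$ shows that the first property implies the second. We fix either notion and call it *fairness*. In both cases fairness is a system of at most
$$q=n(n-1)$$
linear inequalities in $\mathbf z$.

An allocation is *fPO* if no other allocation makes some agent better off and none worse off. A fair fPO allocation always exists (Bogomolnaia et al. 2017; see also Appendix A).

### 2.3. Weights and a Characterization of fPO.

We use two textbook facts about a polyhedron $\{x\in\mathbb R^d:Ax\ge b\}$ (Schrijver 1986, Chapters 7 and 8).

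- **(F)** *Farkas' lemma.* If the polyhedron is empty, there is a row vector $y\ge0$ with $yA=0$ and $yb>0$.
- **(V)** If the polyhedron is nonempty and lies in $\mathbb R^d_{\ge0}$, it contains a *vertex*: a point that is the unique solution of some $d$ of its constraints taken as equations.

For an allocation $\mathbf z$, let $P(\mathbf z)$ be the polyhedron of all $\lambda\in\mathbb R^n$ such that
$$\lambda_i\ge1\quad\text{for all }i,\qquad\qquad \lambda_iv_{i,o}\ge\lambda_jv_{j,o}\quad\text{for all }(i,o)\in CG_{\mathbf z}\text{ and }j\ne i. \tag{2.1}$$
The following lemma is classical (Negishi 1960; Varian 1976).

**Lemma 2.1.** *An allocation $\mathbf z$ is fPO if and only if $P(\mathbf z)\neq\varnothing$.*

*Proof.* If $\lambda\in P(\mathbf z)$, then every object goes only to agents with the largest $\lambda_iv_{i,o}$. So $\mathbf z$ maximizes $\sum_i\lambda_iu_i(\mathbf z_i)$. A Pareto improvement would increase this sum, so $\mathbf z$ is fPO.

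Suppose that $P(\mathbf z)=\varnothing$. By (F), the two families of constraints in (2.1) have multipliers $s_i\ge0$ and $t_{i,j,o}\ge0$ such that $\sum_is_i>0$ and
$$(s_1,\dots,s_n)=\sum_{(i,o)\in CG_{\mathbf z}}\ \sum_{j\ne i}t_{i,j,o}\,\big(v_{j,o}\mathbf e_j-v_{i,o}\mathbf e_i\big),$$
where $\mathbf e_i$ is the $i$-th unit vector. For each term, move the amount $\varepsilon t_{i,j,o}$ of object $o$ from $i$ to $j$. This is feasible for small $\varepsilon>0$ because $z_{i,o}>0$. The utilities change by $\varepsilon(s_1,\dots,s_n)$, which is a Pareto improvement. ∎

### 2.4. Sharings and a Worst-case Bound.

The *number of sharings* of a graph $G$ is $\sum_o(|G_o|-1)=|G|-m$. The number of sharings of an allocation is that of its consumption graph. Let $Q(G)$ be the polyhedron of fair allocations $\mathbf y$ with $CG_{\mathbf y}\subseteq G$.

**Lemma 2.2.** *For every fair fPO allocation $\mathbf z$, there is a fair fPO allocation $\mathbf y$ with $CG_{\mathbf y}\subseteq CG_{\mathbf z}$ and at most $q$ sharings.*

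*Proof.* Put $G=CG_{\mathbf z}$. In the $|G|$ variables indexed by $G$, the polyhedron $Q(G)$ is defined by $m$ equations, at most $q$ fairness inequalities, and nonnegativity. It contains $\mathbf z$, so by (V) it has a vertex $\mathbf y$. At least $|G|-m-q$ of the equations determining $\mathbf y$ set a variable to zero. Hence $|CG_{\mathbf y}|\le m+q$. Finally, $P(\mathbf y)\supseteq P(\mathbf z)$, so $\mathbf y$ is fPO by Lemma 2.1. ∎

## 3. Minimizing the Number of Sharings.

Following Sandomirskiy and Segal-Halevi, define the *degree of degeneracy* of the valuation matrix by
$$D=\max_{i\ne j}\ \max_{r>0}\ \big|\{o\in[m]:v_{i,o}=r\,v_{j,o}\}\big|-1 .$$

### 3.1. Warm-up: Two Agents.

Take two agents and pure goods. A vertex of $P(\mathbf z)$ has a coordinate equal to $1$. Either both coordinates equal $1$, or $\lambda_2/\lambda_1=v_{1,o}/v_{2,o}$ for some good $o$. So at most $m+1$ weight vectors certify all fPO allocations. Each of them determines the owner of every good, except for at most $D+1$ tied goods.

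These are the familiar thresholds of the Adjusted Winner procedure (Brams and Taylor 1996). Once they are viewed as vertices, the same description works for any number of agents and any signs.

### 3.2. Main Result: Any Fixed Number of Agents, Goods and Bads.

**Theorem 3.1.** *Fix $n\ge2$, and let fairness mean either proportionality or envy-freeness.*

*(a) For arbitrary values, a fair fPO allocation with the minimum number of sharings can be computed in*
$$O\Big(3^{\binom n2D}\cdot m^{n}\Big)$$
*operations. For each fixed $C>0$, the algorithm is strongly polynomial on instances with $D\le C\log m$.*

*(b) Fix $C>0$ and $\alpha>0$. Deciding whether there is a fair fPO allocation with no sharings is NP-hard on instances of pure goods with $D\le Cm^\alpha$. It is also NP-hard on instances of pure goods with $D\ge Cm^\alpha$, provided that $\alpha<1$ or $\alpha=1>C$.*

Since $n<\binom n2+2$, part (a) implies the original bound. Part (b) has two forms because the original theorem is stated for $D\ge Cm^\alpha$, while its reduction produces $D\le Cm^\alpha$. The proviso excludes only a trivial case. We always have $D\le m-1$, so for all other constants the condition $D\ge Cm^\alpha$ forces $m$ to be bounded, and (a) solves the problem in polynomial time.

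*Proof.* **(a)** Proposition 3.2 below lists $O\big(3^{\binom n2D}m^{n-1}\big)$ graphs within the stated time. The list contains the consumption graph of every fPO allocation, and every allocation supported in a listed graph is fPO. The algorithm is as follows.

1. For each listed graph $G$ with at most $q$ sharings, find a point of $Q(G)$ if there is one.
2. Among the points found, return one with the fewest sharings.

Every point found is fair and fPO. Let $\mathbf z$ be an optimal allocation. By Lemma 2.2 it has at most $q$ sharings, so Step 1 examines $G=CG_{\mathbf z}$. The polyhedron $Q(G)$ contains $\mathbf z$, and none of its points has more sharings than $\mathbf z$. Hence the output is optimal.

Each graph costs $O(m)$ operations. Indeed, if $G$ has at most $q$ sharings, then at most $q$ objects have $|G_o|\ge2$, and they account for at most $2q$ variables. The other objects have known owners, and their contributions to the fairness inequalities are summed in $O(m)$ operations. What remains is a linear system with a bounded number of variables and constraints. By (V), it can be solved in $O(1)$ operations by trying all square subsystems.

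For $D\le C\log m$, the total number of operations is polynomial in $m$. Every number computed is obtained from sums of input values by a bounded number of arithmetic operations, so its bit length is polynomial as well.

**(b)** We reduce from PARTITION (Karp 1972): given positive integers with sum $2B$, can they be split into two groups of sum $B$? Append $n-2$ copies of $B$, and call the resulting list $a_1,\dots,a_p$. Each copy fills a group of sum $B$ by itself. So the question becomes whether the list splits into $n$ groups of sum $B$. The problem stays NP-hard when $p$ is required to exceed a given constant, and in particular we may assume $p>n$.

For any $m\ge p+n$, create $p$ *big* goods and $m-p$ *small* goods. Every agent values the big good $o$ at $a_o$. Agent $i$ values the $k$-th small good at
$$\frac{i+k}{2m^2}+\begin{cases}1/2&\text{if }k=i,\\ 0&\text{otherwise.}\end{cases}$$
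Since $i+k\le m$, the terms $(i+k)/(2m^2)$ add up to less than $1/2$ for each agent.

Suppose that a split exists. Give one group of big goods to each agent, and give each small good to an agent who values it most. This allocation maximizes the sum of utilities, so it is fPO. Agent $i$ receives the $i$-th small good. She therefore values her own bundle above $B+\frac12$ and every other bundle below $B+\frac12$. So the allocation is envy-free, and hence proportional.

Conversely, a fair allocation with no sharings gives each agent utility at least $B$, and the small goods contribute less than $1$. By integrality, each agent's big goods are worth at least $B$. Their total is $nB$, so they form a split.

It remains to control $D$. Fix agents $i\ne j$. All big goods have value ratio $1$, and no small good does. The small goods $k\notin\{i,j\}$ have the pairwise distinct ratios $(i+k)/(j+k)$, so any ratio other than $1$ occurs at most three times. Since $p\ge3$, we get $D=p-1$, whatever $m$ is.

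For the first claim, take $m=p^K$ with a fixed integer $K>\max\{1,1/\alpha\}$. Then $D\le Cm^\alpha$ for large $p$. For the second claim, take $m=p+n$. Then $D=m-n-1\ge Cm^\alpha$ for large $p$. Both reductions run in polynomial time. ∎

We now construct the list used in part (a).

**Proposition 3.2.** *In $O\big(3^{\binom n2D}m^{n}\big)$ operations one can list $O\big(3^{\binom n2D}m^{n-1}\big)$ graphs, possibly with repetitions, so that:*

*(i) the consumption graph of every fPO allocation is listed;*

*(ii) every allocation whose consumption graph is contained in a listed graph is fPO.*

*Proof.* Consider the following equations in $\lambda\in\mathbb R^n$:
$$\lambda_i=1\quad(i\in[n]),\qquad\qquad \lambda_iv_{i,o}=\lambda_jv_{j,o}\quad(i<j,\ o\in[m]).$$
Choose $n$ of them, including at least one of the first kind. If the chosen system has a unique solution and all its coordinates are at least $1$, put this solution into a set $\Lambda$. There are at most $n\big(n+\binom n2m\big)^{n-1}=O(m^{n-1})$ choices, and each takes $O(1)$ operations.

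For each $\lambda\in\Lambda$, let $W_o$ be the set of agents $i$ who maximize $\lambda_iv_{i,o}$, and list all graphs $G$ with
$$\varnothing\ne G_o\subseteq W_o\qquad\text{for every }o. \tag{3.1}$$

If $CG_{\mathbf z}$ is contained in such a graph, then $\lambda\in P(\mathbf z)$, and Lemma 2.1 gives (ii).

For (i), let $\mathbf z$ be fPO. By Lemma 2.1 and (V), the polyhedron $P(\mathbf z)$ has a vertex $\lambda$. One of the $n$ equations determining $\lambda$ is of the first kind, since otherwise the zero vector would solve them too. Thus $\lambda\in\Lambda$, and $CG_{\mathbf z}$ satisfies (3.1) for this $\lambda$.

Finally, we count the graphs for one $\lambda$. If $i\ne j$ both lie in $W_o$, then $v_{i,o}=(\lambda_j/\lambda_i)\,v_{j,o}$. For a given pair of agents, this happens for at most $D+1$ objects. Therefore
$$\sum_o\binom{|W_o|}{2}\le\binom n2(D+1).$$
For every integer $k\ge1$ we have $2^k-1\le3^{k-1}\le3^{\binom k2}$. So the number of graphs satisfying (3.1) is
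$$\prod_o\big(2^{|W_o|}-1\big)\le3^{\binom n2(D+1)}.$$
Computing the sets $W_o$ takes $O(m)$ operations, and so does writing down each graph. ∎

## 4. Related Work.

### 4.1. Enumeration through Pairs of Agents.

Brânzei and Sandomirskiy (2019) enumerate efficient consumption graphs for bads by combining $\binom n2$ two-agent problems. The graph with neighborhoods $W_o$ is their maximal weighted welfare graph. Sandomirskiy and Segal-Halevi (2022) also build on two-agent problems, adding the agents one by one. More recently, Garg, Sharma and Wu (2026) enumerate the at most $(m+1)^{\binom n2}$ indivisible fPO allocations of a generic instance. They too use pairwise splits, followed by a linear program that tests fPO.

Thresholds chosen separately for each pair need not come from a common weight vector. This is why the pairwise approach needs a test and has an exponent quadratic in $n$. A vertex is determined by at most $n-1$ ties and is itself a weight vector.

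### 4.2. Searching in the Space of Weights.

Devanur and Kannan (2008) and Garg and McGlaughlin (2020) compute market equilibria in fixed dimension by enumerating the cells of an arrangement. Proposition 3.2 belongs to this line of work, but it needs only vertices, which Gaussian elimination finds.

The closest method is that of Igarashi and Meunier (2025), for approximately fair allocation under category constraints. They visit the vertices of an arrangement in a simplex of weights and resolve ties by brute force. Beforehand they shrink the simplex to keep the weights positive, and perturb the objective to limit the ties. For exact sharing minimization a perturbation is unsuitable, because it can discard the optimal allocation. Here the constraints $\lambda_i\ge1$ keep the weights positive, and $D$ counts the ties directly.

The proof of Lemma 2.1 is the standard duality argument. A version for bads, with the same normalization, appears in Teh (2026).

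### 4.3. Bounds on Sharing and Hardness.

Bounding the number of sharings by passing to a basic feasible solution is due to Wilson (1998), and was developed by Bismuth, Bliznets and Segal-Halevi (2024). Lemma 2.2 is this argument applied within a consumption graph. The sharp worst-case bound is $n-1$ (Sandomirskiy and Segal-Halevi 2022), but the algorithm needs only a bound independent of $m$.

Hardness through PARTITION goes back to Lipton et al. (2004). Padding with small goods is the idea of Sandomirskiy and Segal-Halevi, who write out the case $n=2$. Our choice of small goods covers every $n$ at once.

## 5. Extensions.

The algorithm uses fairness only as a system of boundedly many linear inequalities. It therefore applies to any such notion, including weighted envy-freeness and weighted proportionality. If no fair fPO allocation exists, Step 1 finds no point.

The objective can also be changed to any function of the consumption graph that is computable in $O(m)$ operations and does not increase when edges are removed. The number of shared objects is an example. Lemma 2.2 still supplies an optimum with at most $q$ sharings, so only the selection in Step 2 changes. Sandomirskiy and Segal-Halevi describe such extensions for their algorithm, and they now hold with the running time of Theorem 3.1(a).

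## Appendix A. Existence of Fair and Efficient Allocations.

This appendix shows that the algorithm always has something to return. The result is due to Bogomolnaia et al. (2017), and the proof below adapts the fixed-point argument of Cole and Tao (2021). It uses the theorem of Kakutani (1941): a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

**Proposition A.1.** *Every instance has an envy-free fPO allocation.*

*Proof.* Choose $R>1$ such that $R|v_{i,o}|>|v_{j,o}|$ for all $i,j,o$ with $v_{i,o}\ne0$. Let $E_i(\mathbf z)=\max_ju_i(\mathbf z_j)-u_i(\mathbf z_i)\ge0$ be the envy of agent $i$, and let $\bar E(\mathbf z)$ be the average envy. Apply Kakutani's theorem to the best responses for the two objectives below, each of which is continuous and is linear in the variable being chosen. We obtain a pair $(\mathbf z,\lambda)$ such that

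- $\mathbf z$ maximizes $\sum_i\lambda_iu_i(\mathbf z_i)$ over all allocations;
- $\lambda$ maximizes $\sum_i\lambda_i\big(E_i(\mathbf z)-\bar E(\mathbf z)\big)$ over $[1,R^{n-1}]^n$.

The first condition gives $\lambda\in P(\mathbf z)$, so $\mathbf z$ is fPO. There is no cycle of envy, since rotating the bundles along it would be a Pareto improvement. Hence every nonempty set of agents has a member who envies nobody in that set. In particular, some agent has zero envy.

Suppose that $\bar E(\mathbf z)>0$. By the second condition, every agent with zero envy has weight $1$, and a most envious agent has weight $R^{n-1}$. In the sorted list of weights, some two consecutive entries therefore have ratio at least $R$. Let $H$ be the set of agents above this gap.

Take $i\in H$ and $j\notin H$. Whenever $v_{i,o}\ne0$, we have $\lambda_i|v_{i,o}|>\lambda_j|v_{j,o}|$. By (2.1), agent $j$ consumes no object with $v_{i,o}>0$, and agent $i$ consumes no object with $v_{i,o}<0$. Thus $u_i(\mathbf z_i)\ge0\ge u_i(\mathbf z_j)$.

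So a member of $H$ who envies nobody in $H$ has zero envy, although her weight is at least $R>1$. This contradiction shows that $\bar E(\mathbf z)=0$. ∎
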